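\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb,eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\frgl}{\mathfrak{gl}}
\newcommand{\frso}{\mathfrak{so}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frqq}{\mathfrak{q}}
\newcommand{\frr}{\mathfrak{r}}
\newcommand{\frs}{\mathfrak{s}}
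\newcommand{\fru}{\mathfrak{u}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Systems to which no unit can be adjoined]{Jordan pairs and Kantor triple systems\\ to which no unit can be adjoined}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Jordan algebras are shown not to generate the variety of Jordan pairs, and structurable algebras not to generate the variety of Kantor pairs. In particular, the free Jordan pair embeds in no Jordan algebra, and the free Kantor triple system embeds in no left unital one. In both cases an explicit finite-dimensional system is given that violates a polynomial identity valid in all the unital systems. The results hold in characteristic zero and in all sufficiently large characteristics.
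\end{abstract}

\maketitle

\section{Introduction}

A \emph{Kantor pair} is a pair of vector spaces $P=(P^+,P^-)$ with trilinear products $P^\pm\times P^\mp\times P^\pm\to P^\pm$, such that the operators defined by $L(x,y)z=xyz$ and $K(x,z)y=xyz-zyx$ satisfy
\begin{gather}
[L(u,v),L(x,y)]=L(uvx,y)-L(x,vuy),\label{eq:K1}\\
K(K(u,v)x,y)=K(u,v)L(x,y)+L(y,x)K(u,v),\label{eq:K2}
\end{gather}
whenever these expressions make sense. It is a \emph{Jordan pair} \cite{Loos} if all the operators $K(x,z)$ vanish. A triple system $T$ is a \emph{Kantor triple system} \cite{Kantor} if $(T,T)$ is a Kantor pair. The Kantor pairs are exactly the pairs $(\calL_1,\calL_{-1})$, with $xyz=[[x,y],z]$, obtained from $5$-graded Lie algebras $\calL$, and the Jordan pairs are those obtained from $3$-graded ones (see \cite{AF,AFS}).

The basic examples come from binary algebras. A structurable algebra $A$ \cite{Allison} is a Kantor triple system under
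\[
V_{x,y}(z)=(x\bar y)z+(z\bar y)x-(z\bar x)y,
\]
and the same formula, with trivial involution, gives the Jordan pair $(J,J)$ of a Jordan algebra $J$. Extending work of Faulkner \cite{Faulkner}, Elduque, Kamiya and Okubo \cite[Theorem 2.9]{EKO} proved that a Kantor triple system has a \emph{left unit}, that is, an element $e$ with $L(e,e)=\id$, if and only if its product is $V_{x,\sigma(y)}(z)$ for some structurable algebra $A$ and some automorphism $\sigma$ with $\sigma^2=\id$.

Thus a left unit reduces the ternary theory to the binary one, and the next question is whether a left unit can always be adjoined. This is really a question about pairs: $T$ embeds in a left unital Kantor triple system if and only if $(T,T)$ embeds in $(A,A)$ for some structurable algebra $A$. (In one direction use $(\id,\sigma)$, and in the other use $A\times A$ with the exchange automorphism.) One may also ask for less, namely that every Kantor pair be a homomorphic image of a subpair of some $(A,A)$. By Birkhoff's theorem, this would mean that \eqref{eq:K1} and \eqref{eq:K2} imply all the identities of the pairs $(A,A)$. The same two questions arise for Jordan pairs and Jordan algebras.

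The known theory suggests positive answers. Special Jordan pairs embed in Jordan algebras, and the two exceptional simple pairs embed in the Albert algebra. So, by Zelmanov's classification \cite{Zelmanov}, every strongly prime Jordan pair satisfies all the identities of the pairs $(J,J)$. Many identities pass from Jordan algebras to arbitrary Jordan pairs by means of homotopes \cite[\S 2]{Loos}, and families of tripotents often serve as a substitute for the missing unit \cite{McCrimmon}.

We will prove that, nevertheless, all these questions have negative answers (Theorem \ref{th:main}). There is a multilinear identity that holds in $(J,J)$ for every Jordan algebra $J$, but fails in a Jordan pair of the form
\[
\bigl(\Mat_{2\times 16}(\bF)\oplus\Lambda^5\bF^{16},\ \Mat_{16\times 2}(\bF)\oplus\Lambda^7\bF^{16}\bigr).
\]
Likewise, there is a multilinear identity that holds in every left unital Kantor triple system, but fails in a finite-dimensional Kantor pair. Both examples come from gradings on the Lie algebra $\frsl(V)\ltimes\Lambda^7V$. On the other hand, every Jordan pair does embed in a structurable algebra. Writing $\mathrm{var}$ for the variety of pairs generated by a class, we get in characteristic zero
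\begin{equation}\label{eq:chain}
\begin{split}
\mathrm{var}(\text{Jordan algebras})&\subsetneq\{\text{Jordan pairs}\}\\
&\subsetneq\mathrm{var}(\text{structurable algebras})\subsetneq\{\text{Kantor pairs}\}.
\end{split}
\end{equation}

The closest earlier results are Glennie's identities \cite{Glennie} and their versions for triple systems \cite{LoosMcCrimmon}, which separate special systems from exceptional ones, and the identities of \cite{Neher}, which separate the simple finite-dimensional Jordan pairs from one another. Our identities are of a different kind, since they hold in the exceptional algebras too. To our knowledge, no such identity was known, even for Jordan pairs.

The proof has two parts. In Section \ref{se:identity} we find an explicit identity for graded Lie algebras that contain $\frsl_4$ (or $\frsl_3$) together with a complementary copy of $\frsl_2$. In Section \ref{se:lifting} we show that, as far as identities are concerned, such subalgebras may be assumed to be present. This second part uses the Gabber--Kac theorem and Garland's identity for current algebras. The way the latter is applied is borrowed from the theory of Weyl modules of Chari and Pressley \cite{ChariPressley}.

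All fields have characteristic different from two and three. In Sections \ref{se:identity} and \ref{se:lifting} the ground field is $\bC$; other fields are dealt with in Section \ref{se:main}. We fix $m\in\{1,2\}$, where $m=1$ is the Jordan case and $m=2$ the Kantor case.

\section{An identity for short Lie algebras}\label{se:identity}

Gradings are always $\bZ$-gradings. The \emph{degree derivation} of a graded Lie algebra $\calL$ is the map that acts on $\calL_j$ as $j\,\id$.

\begin{definition}
A graded Lie algebra $\calL$ is \emph{short} if $\calL_j=0$ for $|j|>m$. It is \emph{unital} if there are $E\in\calL_1$ and $F\in\calL_{-1}$ such that $\ad[E,F]$ is the degree derivation.
\end{definition}

Denote by $\fra$ the copy of $\frsl_2$ with basis $E,H,F$, of degrees $1,0,-1$, where $[H,E]=E$, $[H,F]=-F$ and $[E,F]=H$. Put
\[
(d_1,\dots,d_r)=\begin{cases}(1,1,0,0)&\text{if $m=1$,}\\ (2,1,0)&\text{if $m=2$.}\end{cases}
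\]
Give the $i$-th basis vector of $\bC^r$ degree $d_i$. Then $\frr=\frsl_r$ is short, the matrix unit $e_{ij}$ having degree $d_i-d_j$. Let $h\in\frr$ be the element for which $\ad h$ is the degree derivation of $\frr$.

\begin{example}\label{ex:E}
Let $Y$ be a vector space of dimension $14$, placed in degree $0$, and let $V=\bC^r\oplus Y$. Consider the semidirect product
\[
\calE=\frsl(V)\ltimes\Lambda^7V,
\]
in which $\Lambda^7V$ is an abelian ideal. Grade $\frsl(V)$ in the natural way, and put
\[
\deg(v_1\wedge\dots\wedge v_7)=\deg v_1+\dots+\deg v_7-m.
\]
The degrees in $\Lambda^7V$ run from $-m$ to $1$, so $\calE$ is short. It contains $\frr$ as a graded subalgebra. Since $\frsl(V)$ is generated by its components of degree $\pm1$ and $\Lambda^7V$ is a nontrivial irreducible module, $\calE$ is generated by $\calE_1\oplus\calE_{-1}$ and has trivial center. \qed
\end{example}

\begin{lemma}\label{le:finite}
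Let $\frs$ be a finite-dimensional graded semisimple Lie algebra generated by its homogeneous elements of nonzero degree. Then the enveloping algebra $\calU(\frs)$ has an ideal of finite codimension that annihilates every graded module with degrees in $[-m,m]$.
\end{lemma}
\begin{proof}
Take the ideal generated by the elements $x^{2m+1}$, with $x\in\frs$ homogeneous of nonzero degree. It is invariant under the inner automorphisms of $\frs$, and the conjugates of these elements $x$ span $\frs$. Hence it contains a power of each element of some basis of $\frs$, and the Poincar\'e--Birkhoff--Witt theorem applies.
\end{proof}

Such modules are therefore direct sums of irreducible modules taken from a finite list. The projection onto a given weight space, or onto a given isotypic component, is the action of an element of $\calU(\frs)$ of degree $0$ that does not depend on the module.

For the rest of this section, let $\calL$ be a short Lie algebra that contains $\frr$ as a graded subalgebra, and let $D$ be its degree derivation. As $D-\ad h$ commutes with $\ad\frr$, the action of $\frr$ extends to an action of $\frgl_r$ by derivations, in which $\diag(d_1,\dots,d_r)$ acts as $D$. This gives a weight space decomposition
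\[
\calL=\bigoplus_{\lambda\in\bQ^r}\calL^\lambda,\qquad [\calL^\lambda,\calL^\mu]\subseteq\calL^{\lambda+\mu}.
\]
The space $\calL^\lambda$ has degree $m\lambda_1+\lambda_2$, and the set of weights is invariant under permutations of the coordinates. Let $\epsilon_1,\dots,\epsilon_r$ be the standard basis of $\bQ^r$.

\begin{lemma}\label{le:weights}
Any weight of $\calL$ in $\bZ^r$ is of the form $0$, $\pm\epsilon_i$ or $\epsilon_i-\epsilon_j$.
\end{lemma}
\begin{proof}
We may assume $\lambda_1\geq\dots\geq\lambda_r$. From $(m+1)\lambda_2\leq m\lambda_1+\lambda_2\leq m$ we get $\lambda_2\leq0$, and symmetrically $\lambda_{r-1}\geq 0$. Hence $\lambda_2=\dots=\lambda_{r-1}=0$, and then $\lambda_1\leq1$ and $\lambda_r\geq-1$.
\end{proof}

Put $B=\calL^{\epsilon_1}$ and $B'=\calL^{-\epsilon_1}$. By Lemma \ref{le:weights}, $\bigoplus_i\calL^{\epsilon_i}$ is a sum of copies of the natural $\frr$-module, and $\bigoplus_i\calL^{-\epsilon_i}$ is a sum of copies of its dual. So $b\in B$ and $c\in B'$ determine elements $b_i\in\calL^{\epsilon_i}$ and $c_i\in\calL^{-\epsilon_i}$ with
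\[
b_1=b,\quad c_1=c,\quad [e_{ij},b_j]=b_i,\quad [e_{ij},c_i]=-c_j\qquad(i\neq j).
\]
For $b,b'\in B$ and $c,c'\in B'$, define $bcb'\in B$ and $cbc'\in B'$ by
\begin{equation}\label{eq:products}
(bcb')_i=[[b_i,c_j],b'_j],\qquad (cbc')_j=[c_i,[b_i,c'_j]]\qquad(i\neq j).
\end{equation}
These do not depend on $i$ and $j$, because the signed permutation matrices of determinant $1$ act on $\calL$ by automorphisms. Finally, let
\[
\calC=\bigoplus_{\gamma\in\bQ}\calL^{(\gamma,\dots,\gamma)},\qquad
\calI=\sum_{i\neq j}[\calL^{\epsilon_i-\epsilon_j},\calL^{\epsilon_j-\epsilon_i}].
\]
Thus $\calC$ is the zero weight space for $\frr$. It is a graded subalgebra, and $\calI\subseteq\calC_0=\calL^{0}$.

\begin{lemma}\label{le:associative}
With this notation:
\begin{enumerate}
\item $\calB=B'\otimes B$ is an associative algebra under $(c\otimes b)(c'\otimes b')=c\otimes bc'b'$.
\item $\calI$ is an ideal of $\calC$, and $[\calI,\calC_n]=0$ for $n\neq0$.
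\item The map $\delta:\calB\to\calC_0/\calI$, $c\otimes b\mapsto[c,b]+\calI$, is a homomorphism of Lie algebras, and its image is an ideal of $\calC_0/\calI$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{le:weights}, $[b_1,c'_2]$ commutes with $c''_3$ and $b''_3$. Bracketing it with $[[b'_2,c''_3],b''_3]$ gives $bc'(b'c''b'')=(bc'b')c''b''$, which proves (i).

Clearly $[\calC_0,\calI]\subseteq\calI$. If $n\neq0$, the weight of $[\calL^{\epsilon_i-\epsilon_j},\calC_n]$ has permutations of degrees $n+m$ and $n-m$, and one of these lies outside $[-m,m]$. So this bracket is zero, and (ii) follows.

For (iii), note that $[a,[c_1,b_2]]\in\calI$ for any $a\in\calL^{\epsilon_1-\epsilon_2}$. With $a=e_{12}$ this gives $[c_1,b_1]\equiv[c_2,b_2]$ modulo $\calI$. With $a=[b'_1,c'_2]$ it then gives
\begin{equation}\label{eq:balanced}
\delta(cb'c'\otimes b)=\delta(c\otimes b'c'b).
\end{equation}
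Since $[c_1,c'_2]=0=[b_1,b'_2]$ by Lemma \ref{le:weights}, we have
\[
[[c_1,b_1],c'_2]=(cbc')_2,\qquad [[c_1,b_1],b'_2]=-(b'cb)_2.
\]
Computing $[[c_1,b_1],[c'_2,b'_2]]$ with these formulas, and using \eqref{eq:balanced}, we obtain
\[
[\delta(c\otimes b),\delta(c'\otimes b')]=\delta(c\otimes bc'b')-\delta(c'\otimes b'cb).
\]
The image of $\delta$ is an ideal because $\calC_0$ preserves $B$ and $B'$.
\end{proof}

For $\beta\in\calB$, let $\rho(\beta)\in\End(\calC_{-m})$ be the action of $\delta(\beta)$. Given $a\in\calB$, the operators $p_j=[\rho(a^j),\,\cdot\,]$ on $\End(\calC_{-m})$, for $j\geq1$, commute with one another. We can therefore form the Hankel determinant
\[
\Delta_a=\det\bigl(p_{i+j-1}\bigr)_{1\leq i,j\leq14}.
\]

\begin{proposition}\label{pr:identity}
If $\calC$ is unital, then for any $a,x\in\calB$
\begin{equation}\label{eq:identity}
\Delta_a^7\bigl(\rho(x)^7\bigr)=0.
\end{equation}
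\end{proposition}
\begin{proof}
We work in the unital algebra $\calC/\calI$, and write $\calC$ for it. Let $\pi(\beta)$ be the action of $\delta(\beta)$ on $\calC_0$. Apply the polynomial identity
\[
(u-v)^4=4(u-v)(u^3-v^3)-3(u^2-v^2)^2
\]
to the left and right multiplications by $\beta$ in $\calB$. As $\pi(\beta)\calC_0\subseteq\delta(\calB)$, we get
\[
\pi(\beta)^5=\bigl(4\pi(\beta)\pi(\beta^3)-3\pi(\beta^2)^2\bigr)\pi(\beta).
\]
By linearization, a symmetrized product of five elements of $\pi(\calB)$ is a linear combination of products of three. Reordering the factors of a product only introduces shorter products. Hence every product of elements of $\pi(\calB)$ is a linear combination of products of at most four.

The space $\calC_{-m}$ consists of lowest weight vectors for $\fra$, so $(\ad F)^m(\ad E)^m$ acts on it as a nonzero scalar. In $(\ad E)^m\rho(x)^7$, move the factors of degree $0$ to the left, where they act on $\calC_0$, and apply the previous paragraph. It follows that $\rho(x)^7$ is a linear combination of operators
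\[
(\ad F)^m\,\ad\delta(\beta_1)\cdots\ad\delta(\beta_l)\,\ad y_1\cdots\ad y_m\big|_{\calC_{-m}},
\qquad l\leq4,\quad y_i\in\calC_1.
\]
Now move the factors of negative degree to the right, where they annihilate $\calC_{-m}$. This does not increase the number of factors of nonnegative degree, which is at most $m+4\leq6$. Since the total degree is $0$, all the surviving factors lie in $\calC_0$. Thus $\rho(x)^7$ lies in the sum of the images of the multiplication maps
\[
\calC_0^{\otimes n}\longrightarrow\End(\calC_{-m}),\qquad n\leq6.
\]
These maps are homomorphisms of $\calC_0$-modules.

It remains to see that the seventh power of $\Delta=\det\bigl(\delta(a^{i+j-1})\bigr)\in\calU(\calC_0)$ annihilates $\calC_0^{\otimes n}$. The Lie algebra $\calB$ acts trivially on $\calC_0/\delta(\calB)$. So $\calC_0^{\otimes n}$ has a filtration with $n+1\leq7$ factors, each of which is a sum of quotients of the modules $\calB^{\otimes k}$, $0\leq k\leq6$. On $\calB^{\otimes k}$ the element $a^j$ acts as $\sum_{\nu=1}^k(u_\nu^j-v_\nu^j)$, where $u_\nu$ and $v_\nu$ are the left and right multiplications by $a$ in the $\nu$-th factor. The Hankel matrix is then the product of a $14\times2k$ matrix and a $2k\times14$ matrix over a commutative ring. As $2k<14$, its determinant is zero.
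\end{proof}

\begin{proposition}\label{pr:fails}
Identity \eqref{eq:identity} fails for $\calL=\calE$.
\end{proposition}
\begin{proof}
The weights of $\Lambda^7V$ lie in $\bZ^r-\frac{m}{m+1}(1,\dots,1)$, so $B$ and $B'$ are contained in $\frsl(V)$. The products \eqref{eq:products} are matrix products, $\calB=\End(Y)$, $\calC_{-m}=\Lambda^7Y$, and $\rho$ is the natural representation.

Fix a basis $y_1,\dots,y_{14}$ of $Y$ and let $a(y_\mu)=\mu y_\mu$. Let $x(y_{\mu+7})=y_\mu$ and $x(y_\mu)=0$ for $\mu\leq7$. Then $\rho(x)^7$ sends $y_8\wedge\dots\wedge y_{14}$ to $7!\,y_1\wedge\dots\wedge y_7$ and annihilates the other basis monomials. Hence it is an eigenvector of $p_j$, with eigenvalue $\sum_{\mu\leq7}\mu^j-\sum_{\mu>7}\mu^j$. By Vandermonde's formula, its eigenvalue for $\Delta_a$ is $-14!\prod_{\mu<\nu}(\nu-\mu)^2\neq0$.
\end{proof}

\section{Identities with coefficients}\label{se:lifting}

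Identity \eqref{eq:identity} involves the elements of $\frr$ as coefficients, and it requires a unit that commutes with them. The aim of this section is to turn it into an ordinary identity.

The coefficients will be handled one step at a time, along a chain of graded subalgebras of $\frr$:
\begin{equation}\label{eq:tower}
\frso_3\subset\frso_4\subset\frso_5\subset\frso_6=\frr\quad(m=1),\qquad
\frso_3\subset\frsl_3=\frr\quad(m=2).
\end{equation}
For $m=1$ we identify $\frsl_4$ with $\frso(\Lambda^2\bC^4)$. On this space $h$ has eigenvalues $1,-1,0,0,0,0$, and we use a flag of nondegenerate subspaces that contain the eigenvectors for $\pm1$. For $m=2$ we use the antidiagonal symmetric form. In both cases $\frso_3$ has a basis $e_+,h,e_-$ that corresponds to $E,H,F$ under a graded isomorphism $\frso_3\cong\fra$. Lemma \ref{le:finite} applies to all the algebras in \eqref{eq:tower}.

Let $\frk\subset\frs$ be two consecutive terms of the chain. They form a symmetric pair: $\frs=\frk\oplus\frm$, where $\frm$ is an irreducible $\frk$-module with degrees running from $-m$ to $m$, and its top component $\frm_m=\bC X$ is one-dimensional. With $t$ an indeterminate of degree $0$ and $s=t^2$, consider the twisted current algebra
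\[
\frc=\frk\otimes\bC[s]\,\oplus\,\frm\otimes t\bC[s]=\frk\oplus\fru,
\]
where $\fru$ is spanned by the terms of positive order in $t$.

\begin{definition}
Let $\frqq$ be one of the algebras $\frk$, $\frs$, $\frc$, or its direct product with $\fra$. Put $h_\frqq=h$ in the first case and $h_\frqq=h+H$ in the second. Let $\frp$ be a graded subalgebra of $\frqq$.
\begin{enumerate}
\item A \emph{$\frqq$-algebra} is a short Lie algebra with a graded action of $\frqq$ by derivations, in which $h_\frqq$ acts as the degree derivation.
\item A \emph{$\frp$-polynomial} is an expression built from variables, each of a prescribed degree $m$ or $-m$, by means of linear combinations, brackets and the action of $\frp$.
\item A graded homomorphism $\frp\to\calE$ is \emph{$\frqq$-admissible} if every $\frp$-polynomial that vanishes on all $\frqq$-algebras also vanishes on $\calE$. Here $\frp$ acts on $\calE$ through this homomorphism and the adjoint representation.
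\end{enumerate}
\end{definition}

As the characteristic is zero, it is enough to test (iii) on multilinear polynomials.

\begin{lemma}\label{le:not_admissible}
The inclusion $\frr\to\calE$ is not $(\frr\times\fra)$-admissible.
\end{lemma}
\begin{proof}
The spaces $B$, $B'$ and $\calC_{-m}$ are weight spaces for $\frr$ inside $\calL_{\pm m}$. By Lemma \ref{le:finite}, they are the images of $\calL_{\pm m}$ under fixed elements of $\calU(\frr)$. Apply these elements to variables to obtain general elements $b^\mu\in B$, $c^\mu\in B'$ ($1\leq\mu\leq14$) and $v\in\calC_{-m}$, and put
\[
a=\sum_{\mu=1}^{14}\mu\,c^\mu\otimes b^\mu,\qquad x=\sum_{\mu=1}^7c^\mu\otimes b^{\mu+7}.
\]
Then $\Delta_a^7(\rho(x)^7)(v)$ is an $\frr$-polynomial, and the proof of Proposition \ref{pr:fails} shows that it does not vanish on $\calE$.

If $\calM$ is an $(\frr\times\fra)$-algebra, take $\calL=(\frr\times\fra)\ltimes\calM$. Here $\calC$ contains $\fra$ and is annihilated by $h$, so $\calC$ is unital. By Proposition \ref{pr:identity}, the polynomial vanishes on $\calM$.
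\end{proof}

By a \emph{graded identity} we mean a Lie polynomial identity in variables of prescribed degrees.

\begin{lemma}\label{le:start}
If $\calE$ satisfies all the graded identities of the unital short Lie algebras, then the inclusion $\bC e_-\to\calE$ is $\frso_3$-admissible.
\end{lemma}
\begin{proof}
A multilinear $\bC e_-$-polynomial has the form $\varphi(e_-,z_1,\dots,z_k)$ for a Lie polynomial $\varphi(y,z_1,\dots,z_k)$ with $y$ of degree $-1$. Suppose that it vanishes on all $\frso_3$-algebras. By separating degrees, we may assume that $\varphi$ is homogeneous in $y$, of degree $n$ say.

Let $\calL$ be unital and short, and let $y\in\calL_{-1}$. The representation theory of $\frsl_2$ gives $[\calL_0,F]=\calL_{-1}$. By successive approximation, a product of automorphisms $\exp(\tau^i\ad w_i)$, $w_i\in\calL_0$, of $\calL\otimes\bC[\tau]/(\tau^{n+1})$ takes $F$ to $F+\tau y$. Hence $\varphi(F+\tau y,z_1,\dots,z_k)=0$ on $\calL$. The coefficient of $\tau^n$ shows that $\varphi$ is a graded identity of $\calL$. It therefore holds in $\calE$, where we may take $y=e_-$.
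\end{proof}

\begin{lemma}\label{le:current}
Let $\calL$ be a short Lie algebra, $\psi:\frk\to\calL$ a graded homomorphism, and $\psi':\frm\to\calL$ a homomorphism of $\frk$-modules that preserves degrees. Then $\psi$ extends to a graded homomorphism $\frc\to\calL$ with $tx\mapsto\psi'(x)$ for $x\in\frm$.

Moreover, $t\frm$ generates $\fru$, and if $\frk=\frso_3$ then $e_-$ and $tX$ generate $\bC e_-\oplus\fru$.
\end{lemma}
\begin{proof}
Let $\frn$ be the nilradical of a graded Borel subalgebra of $\frk$ that contains all the elements of negative degree. Let $g_1,\dots,g_l$ be its simple root vectors; they have degree $0$ or $-1$. Then $X$ is a lowest weight vector of $\frm$. Put $g_0=tX$.

By the loop realization of affine algebras \cite[Chapters 7 and 8]{Kac}, $\frn\oplus\fru$ is the positive nilpotent subalgebra, with Chevalley generators $g_0,\dots,g_l$, of an affine Kac--Moody algebra. Its type is $A_2^{(2)}$, $A_1^{(1)}$, $C_2^{(1)}$ or $D_3^{(2)}$, according as $\frs$ is $\frsl_3$, $\frso_4$, $\frso_5$ or $\frso_6$. (For $\frs=\frso_4$ we have $\frc\cong\frsl_2\otimes\bC[t]$.) Since $t\frm=\calU(\frn)g_0$, this gives the assertions on generators.

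By the Gabber--Kac theorem \cite[Theorem 9.11]{Kac}, $\frn\oplus\fru$ is presented by the Serre relations. Those in which $g_0$ occurs at most once are relations in $\frk$ or in the $\frk$-module $\frm$, so they hold in $\calL$. The remaining ones are
\[
(\ad g_0)^{1+2/m}(g_i)=0,\qquad\text{for $g_i$ of degree $-1$.}
\]
They hold in $\calL$ because the left hand side has degree $m+1$. We obtain a homomorphism $\frn\oplus\fru\to\calL$, given by $\psi$ on $\frn$ and by $\psi'$ on $t\frm$. Its restriction to $\fru$ is $\frk$-equivariant, as this is so on the generating subspace $t\frm$. Together with $\psi$ it gives the required homomorphism.
\end{proof}

In order to treat all the steps of \eqref{eq:tower} at once, put
\[
(\frk',\frb)=\begin{cases}(\bC e_-,0)&\text{if $\frk=\frso_3$,}\\ (\frk,\fra)&\text{otherwise,}\end{cases}
\qquad\qquad \frp=\frk'\oplus\fru\subseteq\frc.
\]

\begin{lemma}\label{le:generic}
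If the inclusion $\frk'\to\calE$ is $(\frk\times\frb)$-admissible, then the evaluation $\frp\to\frs\subset\calE$ at $t=1$ is $(\frc\times\frb)$-admissible.
\end{lemma}
\begin{proof}
If $\frk=\frso_3$, let $u=1$. Otherwise, let $u\in\calU(\frk)$ be an element of degree $0$ that projects onto the vectors of $h$-eigenvalue $m$ in the isotypic component of type $\frm$ (Lemma \ref{le:finite}). In both cases $u\in\calU(\frk')$ and $uX=X$.

Let $\calM$ be a $(\frk\times\frb)$-algebra and $z_0\in\calM_m$. Then $X\mapsto uz_0$ extends to a homomorphism of $\frk$-modules $\frm\to\calM$ that preserves degrees. (For $\frk=\frso_3$ this holds because $z_0$ is annihilated by $e_+$ and has $h$-eigenvalue $m$.) The image is annihilated by $\frb$. Indeed, otherwise $E$ or $F$ would produce a copy of $\frm$ with degrees shifted by $\pm1$, and this does not fit in a short algebra. Lemma \ref{le:current}, applied to $(\frk\times\frb)\ltimes\calM$, now makes $\calM$ a $(\frc\times\frb)$-algebra in which $tX$ acts as $\ad(uz_0)$.

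By the last part of Lemma \ref{le:current}, every element of $\fru$ is a $\frk'$-polynomial in $tX$. Replacing $tX$ by $uz_0$ thus turns a $\frp$-polynomial $\varphi(z_1,\dots,z_k)$ into a $\frk'$-polynomial $\varphi'(z_0,z_1,\dots,z_k)$. If $\varphi$ vanishes on all $(\frc\times\frb)$-algebras, then $\varphi'$ vanishes on all $(\frk\times\frb)$-algebras, and hence on $\calE$. Now take $z_0=X$.
\end{proof}

The key step is the passage from the current algebra to its quotient $\frs$.

\begin{proposition}\label{pr:lifting}
If the inclusion $\frk'\to\calE$ is $(\frk\times\frb)$-admissible, then the inclusion $\frs\to\calE$ is $(\frs\times\fra)$-admissible.
\end{proposition}
\begin{proof}
Let $\varphi(z_1,\dots,z_k)$ be a multilinear $\frs$-polynomial that vanishes on all $(\frs\times\fra)$-algebras, and let $v_1,\dots,v_k\in\calE$ have the prescribed degrees. We must prove that $\varphi(v_1,\dots,v_k)=0$. We may assume that each $v_i$ is an eigenvector of $\ad h$.

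\smallskip
\emph{Step 1: a ring of scalars.}
Let $\calF$ be the free $(\frc\times\frb)$-algebra on $z_1,\dots,z_k$. For $\emptyset\neq I\subseteq\{1,\dots,k\}$, let $\calF_I$ be its multilinear component in the variables $z_i$, $i\in I$. Consider the commutative algebras
\[
Z=\calU(h\otimes s\bC[s])\subseteq\calU(\frp),\qquad R=Z^{\otimes k}.
\]
For $\zeta\in Z$, write $\zeta^{(i)}$ for its copy in the $i$-th factor of $R$. Let $R_I\subseteq R$ be the tensor product of the factors indexed by $I$. The substitution $z_i\mapsto\zeta z_i$, with the other variables fixed, is an endomorphism of $\calF$. Letting $\zeta^{(i)}$ act by this substitution makes $\calF_I$ an $R_I$-module. Put
\[
\calM=\bigoplus_I\calF_I\otimes_{R_I}R.
\]
Extend the bracket $\calF_I\times\calF_J\to\calF_{I\cup J}$ by $R$-bilinearity if $I\cap J=\emptyset$, and let it be zero otherwise. Then $\calM$ is a Lie algebra over $R$ and a $(\frc\times\frb)$-algebra with $R$-linear action. As such it is generated by the $z_i$, and $\zeta z_i=\zeta^{(i)}z_i$ for $\zeta\in Z$. In particular $\frc_R=\frc\otimes R$, which is a Lie algebra over $R[s]$, acts on $\calM$.

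\smallskip
\emph{Step 2: there is a monic polynomial $q\in R[s]$, with $q(1)=0$, such that $q\frc_R$ annihilates $\calM$.}
Let $N$ be the annihilator of $z_i$ in $\frc_R$; it is an $R$-subalgebra. Assume that $z_i$ has degree $m$, the other case being symmetric. Then $N$ contains $(\frc_R)_j$ for all $j>0$, and $e_-^{2m+1}z_i=0$. Garland's identity (\cite{Garland}, \cite[Lemma 1.3(ii)]{ChariPressley}) states that, up to a nonzero scalar and modulo the left ideal generated by $e_+\otimes\bC[s]$,
\[
(e_+\otimes s)^{2m}\,e_-^{2m+1}\equiv\sum_{j=0}^{2m}(e_-\otimes s^{2m-j})\,\zeta_j,
\]
for certain $\zeta_j\in Z$ with $\zeta_0=1$. Hence $q_ie_-\in N$ for the monic polynomial $q_i=\sum_j\zeta_j^{(i)}s^{2m-j}$.

For $0<j\leq m$ the map $(\ad e_-)^{2j}:\frc_j\to\frc_{-j}$ is bijective, so
\[
q_i^{2j}(\frc_R)_{-j}=\bigl(\ad(q_ie_-)\bigr)^{2j}(\frc_R)_j\subseteq N.
\]
Also, $\frs_0=\sum_{j>0}[\frs_j,\frs_{-j}]$ implies $s\frc_0\subseteq\sum_{j>0}[\frc_j,\frc_{-j}]$. Therefore $sq_i^{2m}\frc_R\subseteq N$. Take $q=s(s-1)\prod_iq_i^{2m}$. The ideal $q\frc_R$ commutes with $\frb$ and annihilates all the generators, so it annihilates $\calM$.

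\smallskip
\emph{Step 3: a flat extension of scalars.}
Let $\chi:R\to\bC$ be the homomorphism that sends each $(h\otimes s^j)^{(i)}$ to the eigenvalue of $\ad h$ on $v_i$. Let $R'$ be the henselization of the localization of $R$ at $\ker\chi$, and denote its residue map by $\chi$ too. Then $R'$ is flat over $R$, and $S=R'[s]/(q)$ is a finite product of henselian local rings (see \cite{Raynaud}).

Let $\varepsilon\in S$ be the identity of the local factor whose residue map is given by $\chi$ and $s\mapsto1$. By Hensel's lemma there is $\eta\in\varepsilon S$, with residue $1$, such that $\eta^2s=\varepsilon$. The formulas
\[
\iota(x)=\varepsilon x\quad(x\in\frk),\qquad \iota(x)=\eta\,tx\quad(x\in\frm)
\]
define a graded homomorphism $\iota:\frs\to\frc\otimes_{\bC[s]}S$. By Step 2, the target acts on $\calM'=\calM\otimes_RR'$.

The image of the homomorphism $\fra\cong\frso_3\to\frc\otimes_{\bC[s]}S$, $x\mapsto(1-\varepsilon)x$, commutes with $\iota(\frs)$. Let $\fra$ act on $\calM'$ by this homomorphism if $\frb=0$, and by its sum with the action of $\frb$ if $\frb=\fra$. Since $\varepsilon h+(1-\varepsilon)h=h$, this makes $\calM'$ an $(\frs\times\fra)$-algebra. Consequently
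\begin{equation}\label{eq:vanishing}
\varphi(z_1,\dots,z_k)=0\quad\text{in $\calM'$.}
\end{equation}

\smallskip
\emph{Step 4: specialization.}
Let $\calP\subseteq\calF_{\{1,\dots,k\}}$ be the space of values of the multilinear $\frp$-polynomials at $z_1,\dots,z_k$. It is an $R$-submodule, because $Z\subseteq\calU(\frp)$. By Lemma \ref{le:generic}, setting $z_i=v_i$ and $t=1$ gives a well defined linear map $\ev:\calP\to\calE$. It satisfies $\ev(\alpha w)=\chi(\alpha)\ev(w)$ for $\alpha\in R$ and $w\in\calP$, so it extends to $\ev\otimes\chi:\calP\otimes_RR'\to\calE$.

As $s$ is invertible in $\varepsilon S$, both $\varepsilon$ and $\eta$ have representatives in $sR'[s]$. Hence each $\iota(x)$ has a representative in $\fru\otimes R'$, and this representative goes to $x$ under $\chi$ and $t\mapsto1$. Expanding $\varphi$ with these representatives as coefficients gives an element $w\in\calP\otimes_RR'$ such that
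\[
(\ev\otimes\chi)(w)=\varphi(v_1,\dots,v_k).
\]
By \eqref{eq:vanishing}, the image of $w$ in $\calF_{\{1,\dots,k\}}\otimes_RR'$ is zero. Flatness gives $w=0$, and the result follows.
\end{proof}

\begin{theorem}\label{th:Lie}
There is a multilinear graded identity that holds in all unital short Lie algebras and fails in $\calE$.
\end{theorem}
\begin{proof}
Otherwise Lemma \ref{le:start} applies. Using Proposition \ref{pr:lifting} at each step of \eqref{eq:tower}, we conclude that the inclusion $\frr\to\calE$ is $(\frr\times\fra)$-admissible. This contradicts Lemma \ref{le:not_admissible}.
\end{proof}

\section{Jordan pairs and Kantor triple systems}\label{se:main}

Example \ref{ex:E} is defined over $\bZ$, so it makes sense over any field $\bF$. Let $P_m=(\calE_1,\calE_{-1})$. Then $P_1$ is the Jordan pair displayed in the Introduction, and $P_2$ is a Kantor pair on the spaces $(\bF^{16}\oplus\Lambda^5\bF^{15},\,\bF^{16}\oplus\Lambda^6\bF^{15})$. By a \emph{pair polynomial} we mean a polynomial in the two products of a pair, each variable having a prescribed sign.

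Our main result can now be proved.

\begin{theorem}\label{th:main}
There are multilinear pair polynomials $\Psi_1,\Psi_2$ with integer coefficients, and an integer $p_0$, such that the following hold over every field of characteristic zero or greater than $p_0$.
\begin{enumerate}
\item $\Psi_1$ vanishes on $(J,J)$ for every Jordan algebra $J$, but not on the Jordan pair $P_1$.
\item $\Psi_2$ vanishes on $(T,T)$ for every left unital Kantor triple system $T$, and in particular for every structurable algebra, but not on the Kantor pair $P_2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\varphi$ be the Lie polynomial given by Theorem \ref{th:Lie}, and expand its coefficients in a basis of $\bC$ over $\bQ$. Each rational component vanishes on all unital short Lie algebras over $\bQ$, as is seen by extending scalars. Hence it vanishes on those over any field of characteristic zero. Some component does not vanish on $\calE$, so we may assume that $\varphi$ has integer coefficients.

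The algebra $\calE$ is generated by $\calE_{\pm1}$. After substituting suitable Lie monomials for the variables, we may thus assume that all of them have degree $\pm1$. As $\calE$ has trivial center, we may also assume that $\varphi$ has odd total degree, by bracketing it with one more variable if necessary. Then $\varphi$ is an integral combination of left normed monomials of odd length, that is, of iterated triple brackets.

For $x,y,z$ of degree $\pm1$ in a short Lie algebra,
\[
[[x,y],z]=\begin{cases}
0&\text{if $\deg x=\deg y=\deg z$,}\\
xyz&\text{if $\deg x=\deg z\neq\deg y$,}\\
-yxz&\text{if $\deg y=\deg z\neq\deg x$,}\\
xzy-yzx&\text{if $\deg x=\deg y\neq\deg z$.}
\end{cases}
\]
So $\varphi$ is given by a pair polynomial $\Psi_m$. Its value on some basis elements of $P_m$ is a nonzero integral vector, which remains nonzero modulo all large primes.

Let $T$ be a Kantor triple system with left unit $e$. Its $5$-graded Lie algebra $\frg(T)$ (see \cite[Section 4]{EKO}) has associated pair $(T,T)$, and the copies $E$ and $F$ of $e$ in degrees $1$ and $-1$ make it unital. If $T$ is a unital Jordan algebra, then $\frg(T)$ is $3$-graded, and any Jordan algebra embeds in a unital one. This proves (i) and (ii) in characteristic zero.

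Finally, suppose that $\Psi_m$ failed to vanish on Jordan algebras ($m=1$), or on left unital Kantor triple systems ($m=2$), in infinitely many characteristics. An ultraproduct would then give such a failure in characteristic zero, which is impossible.
\end{proof}

\begin{corollary}\label{co:main}
Over any field as in Theorem \ref{th:main}:
\begin{enumerate}
\item $P_1$ is not a homomorphic image of a subpair of $(J,J)$ for any Jordan algebra $J$. The free Jordan pair on sufficiently many generators of each sign embeds in no $(J,J)$.
\item There is a finite-dimensional Kantor triple system that is not a homomorphic image of a subsystem of a left unital one. The free Kantor triple system on sufficiently many generators embeds in no left unital one.
\end{enumerate}
\end{corollary}
\begin{proof}
Identities pass to subsystems and to homomorphic images, and this gives (i). For (ii), take $T=P_2^+\oplus P_2^-$ with the product
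\[
(x^+,x^-)(y^+,y^-)(z^+,z^-)=(x^+y^-z^+,\,x^-y^+z^-).
\]
The pair $(T,T)$ is the direct product of $P_2$ and its opposite. Hence $T$ is a Kantor triple system on which $\Psi_2$ does not vanish.
\end{proof}

In the language of root graded Lie algebras (see \cite{BenkartSmirnov}), Theorem \ref{th:Lie} says that $\calE$ is not a graded subquotient of any $A_1$-graded Lie algebra if $m=1$, nor of any $BC_1$-graded Lie algebra of type $B_1$ if $m=2$. Our last result shows that the obstruction disappears when the grading is allowed to become twice as long.

\begin{proposition}\label{pr:longer}
In characteristic zero, every Jordan pair is a subpair of $(A,A)$ for some structurable algebra $A$. Every Kantor pair is a subpair of $(\frg_1,\frg_{-1})$ for some unital $9$-graded Lie algebra $\frg$.
\end{proposition}
\begin{proof}
Write the pair as $(\calL_1,\calL_{-1})$ with $\calL$ short. After adjoining the degree derivation to $\calL$, the adjoint representation is injective on $\calL_{\pm1}$. Embed $\calL$, as a graded vector space, in a direct sum $M$ of copies of the irreducible $\fra$-module of dimension $2m+1$, graded by the eigenvalues of $H$. Extending operators by zero on a graded complement makes $\frgl(\calL)$ a graded subalgebra of $\frg=\frgl(M)$. This algebra is unital and $(4m+1)$-graded, and our pair is a subpair of $(\frg_1,\frg_{-1})$.

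Now let $m=1$. The action of $\fra$ on $\frg$ integrates to $\mathrm{PGL}_2$. The element of order two that interchanges $E$ and $F$ gives an involutive automorphism $\omega$ of $\frg$ that reverses the grading. Then $T=\frg_1$, with $xyz=[[x,\omega(y)],z]$, is a Kantor triple system with left unit $E$, and $(T,T)\cong(\frg_1,\frg_{-1})$. By \cite[Theorem 2.9]{EKO}, $(T,T)\cong(A,A)$ for a structurable algebra $A$.
\end{proof}

The pair of a structurable algebra with nontrivial involution is not a Jordan pair. Hence Theorem \ref{th:main} and Proposition \ref{pr:longer} give all the strict inclusions in \eqref{eq:chain}.

\begin{remark}
No attempt has been made to minimize the numbers $7$ and $14$, and we have not computed $p_0$ or the degrees of $\Psi_1$ and $\Psi_2$. The arguments above do not settle the small characteristics, nor the corresponding question for the left unital $(-1,-1)$ Freudenthal--Kantor triple systems of \cite{EKO}. \qed
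\end{remark}

\end{document}
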